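\documentclass[a4paper,11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}

\newcommand\KK{{\mathbb K}}
\newcommand\RR{{\mathbb R}}
\newcommand\FF{{\mathbb F}}
\newcommand\cT{{\mathcal T}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\im}{im}

\title{Counting real bitangents to tropical quartics by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Geiger and Panizzut proved that $1$, $2$, $4$ or $7$ bitangent classes of a generic tropicalized real quartic have real lifts, and that the quartic has $4$, $8$, $16$ or $28$ totally real bitangents. We give a short proof that uses no classification of bitangent shapes, no computer enumeration and no topology of real curves. The classes that lift are the solutions of a linear system over $\FF_2$. The tangency points are shown to be real by restricting the equation of the quartic to a bitangent.
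\end{abstract}
\maketitle

\section{Introduction}
\noindent
By work of Pl\"ucker and Zeuthen \cite{Plu,Zeu}, either $4$, $8$, $16$ or all of the $28$ bitangents to a smooth real plane quartic are real. A real bitangent is called \emph{totally real} if its tangency points are real as well.

On the tropical side, Baker et al.\ \cite{BLMPR} showed that the bitangents to a smooth tropical quartic form seven classes. Over an algebraically closed field each class has four lifts. This is due to Chan and Jiradilok \cite{CJ} for $K_4$-curves and to Jensen and Len \cite{JL} in general, and Len and Markwig \cite{LM} computed the lifts for generic curves. Cueto and Markwig \cite{CM} sorted the classes into $41$ shapes and found, shape by shape, that a class has zero or four real lifts and that these are totally real. Geiger and Panizzut then completed the tropical count.

\begin{theorem}[{\cite[Theorem 1.1]{GP}}]\label{thm:main}
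Let $C$ be a smooth plane quartic over a real closed complete non-Archimedean valued field, and suppose that $\Gamma=\Trop(C)$ is generic. Then the number of bitangent classes of $\Gamma$ that lift to real bitangents of $C$ is $1$, $2$, $4$ or $7$. Accordingly, $C$ has $4$, $8$, $16$ or $28$ totally real bitangents.
\end{theorem}

Their proof groups the $41$ shapes into $24$ deformation classes and evaluates the lifting conditions of \cite{CM} by computer, for $1278$ triangulations and $2^{15}$ sign vectors. Markwig, Payne and Shaw \cite{MPSb} later gave a much shorter proof of the first assertion, valid for every smooth $\Gamma$. It imports the numbers $1$, $2$, $4$, $7$ from the classical real theory: it combines \cite{JL} with Kummer's results on avoidance loci \cite{Kum}, the topological classification of real quartics and the Tarski principle. It does not treat the tangency points, whose reality is established in \cite{CM} and \cite{MPSa} by case analysis based on the classification of tropical bitangents.

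The purpose of this paper is to prove all of Theorem~\ref{thm:main} directly. The results on curves that we quote are standard facts on theta characteristics over an algebraically closed field. Everything that concerns reality is proved here, in two independent steps.

First, conjugation acts on the theta characteristics of $C$ as an affine map of $\FF_2^6$. Since it preserves both parity and tropicalization, its fixed points fill exactly $2^{3-r}$ of the eight fibers of tropicalization, where $r\le 3$ is the rank of a symmetric bilinear form. One fiber contains no bitangent. If that fiber is fixed, the form is alternating, so $r$ is even and the count is $8-1$ or $2-1$. Otherwise the count is $4$, $2$ or $1$.

Second, two conjugate tangency points have the same tropicalization. This determines the valuation of the equation of $C$ along the bitangent, and forces exactly the coincidence of edge lengths that genericity forbids.

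The first step builds on the description of the fibers by Jensen and Len \cite{JL}, whose argument we repeat in Lemma~\ref{lem:fibers}. Counting real theta characteristics through the action of conjugation on two-torsion points goes back to Atiyah \cite{Ati} and Gross and Harris \cite{GH}, and the introduction of \cite{CM} mentions a tropical analogue as a route not taken. The second step is close in spirit to the way tangency points are located in \cite{Mor} and \cite[Section 2.2]{LM}. We do not recover the finer results of \cite{CM,GP}, which tell from the signs of the coefficients \emph{which} classes lift.

Section~\ref{sec:prelim} fixes notation and states the quoted results. In Section~\ref{sec:count} we count the classes with real lifts. In Section~\ref{sec:total} we study the tangency points and prove Theorem~\ref{thm:main}.

\section{Tropical quartic curves and their theta characteristics}\label{sec:prelim}
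\noindent
Let $\KK_\RR$ be a real closed field, complete with respect to a nontrivial valuation $\val\colon\KK_\RR^*\to\RR$. Let $\KK=\KK_\RR(\sqrt{-1})$ be its algebraic closure and $\sigma$ the conjugation of $\KK$. \emph{Real} means defined over $\KK_\RR$. The valuation extends uniquely to $\KK$, so $\val\circ\,\sigma=\val$. The residue field $k$ of $\KK_\RR$ is formally real. Indeed, otherwise some $a=1+\sum a_i^2$ would have positive valuation, and $T^2+T+a$ would have a real root by Hensel's lemma despite its negative discriminant.

Let $C\subset\mathbb P^2_\KK$ be a smooth quartic with real equation $f=\sum_{i+j\le4}a_{ij}x^iy^j$. We write $z$ for the third homogeneous coordinate and put $\Trop(x,y)=(-\val x,-\val y)$. The tropical curve $\Gamma=\Trop(C)$ is the corner locus of
\[
F(X,Y)=\max_{i,j}\,(iX+jY-\val a_{ij}).
\]
Throughout, $\Gamma$ is \emph{smooth}: its dual subdivision $\cT$ is a unimodular triangulation of the triangle $4\Delta_2$. The lattice point of the monomial $x^iy^j$ is denoted by $p_{ij}$.

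\begin{definition}\label{def:generic}
The smooth tropical quartic $\Gamma$ is \emph{generic} if, whenever three bounded edges leave a vertex in the directions $-e_1$, $-e_2$ and $e_1+e_2$, only one of them has minimal lattice length.
\end{definition}

This is one of the genericity assumptions of \cite{CM,GP}, and the only one we need.

A \emph{bitangent} to $C$ is a line $L$ that cuts out a divisor $2p+2p'$, where $p=p'$ is allowed. A tropical line is \emph{bitangent} to $\Gamma$ if every component of their intersection has even stable multiplicity. The \emph{bitangent classes} of $\Gamma$ are the connected components of the set of such lines.

A \emph{theta characteristic} on a curve or a metric graph is a divisor class whose double is canonical. The group $V=\Pic(C)[2]\cong\FF_2^6$ acts simply transitively on the set $\Theta(C)$ of theta characteristics of $C$. We call $\theta\in\Theta(C)$ \emph{odd} if $h^0(\theta)$ is odd. The following facts are classical, see \cite{Mum} and \cite[Appendix B]{ACGH}.
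\begin{itemize}
\item[(C1)] For $\theta\in\Theta(C)$, the function $q(v)=h^0(\theta+v)+h^0(\theta)\bmod 2$ on $V$ satisfies $q(u+v)=q(u)+q(v)+\langle u,v\rangle$. Here $\langle\ ,\ \rangle$ is the Weil pairing, a nondegenerate alternating bilinear form.
\item[(C2)] The map $L\mapsto\theta_L=[p+p']$ is a bijection from the bitangents of $C$ to its odd theta characteristics.
\end{itemize}

For divisor theory we contract the unbounded edges of $\Gamma$ and give the others their lattice lengths. Since $\Gamma$ is smooth, this metric graph of genus three is a skeleton of $C$ \cite{BPR}. Tropicalization of points therefore induces a homomorphism $\tau\colon\Pic(C)\to\Pic(\Gamma)$ that takes effective classes to effective classes \cite{Bak}. We use three facts about it.
\begin{itemize}
\item[(T1)] The set $\Theta(\Gamma)$ of theta characteristics of $\Gamma$ has eight elements, and exactly one of them is not effective \cite{Zha}.
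\item[(T2)] We have $\tau(\Theta(C))=\Theta(\Gamma)$ \cite[Theorem 1.1(1)]{JL}. This comes from taking square roots of the periods in the uniformization of the Jacobian of $C$ by $(\KK^*)^3$.
\item[(T3)] The bitangent classes of $\Gamma$ correspond bijectively to its seven effective theta characteristics, and a bitangent $L$ of $C$ is a lift of the class corresponding to $\tau(\theta_L)$. See \cite[Definition 3.8 and Theorem 3.9]{BLMPR} and \cite[Sections 2.1 and 2.2]{LM}.
\end{itemize}
The conventions of \cite{CM,GP} exclude bitangents that have a degenerate tropicalization or a tangency point outside the torus. We need not exclude them: such an $L$ also counts as a lift of the class of $\tau(\theta_L)$.

Conjugation acts on $\Pic(C)$ and preserves $V$, $\Theta(C)$ and $h^0$. Conjugate points have the same tropicalization, so $\tau\circ\sigma=\tau$. By (C2), a bitangent $L$ is real if and only if $\sigma\theta_L=\theta_L$.

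\section{Real lifts of bitangent classes}\label{sec:count}
\noindent
In this section $\Gamma$ need not be generic. Let $W=V\cap\ker\tau$. By (T1) and (T2), this subspace has index eight in $V$, so $\dim W=3$. Choose $\theta_0\in\Theta(C)$ with $\tau(\theta_0)$ not effective, and put
\[
q(v)=h^0(\theta_0+v)\bmod 2\qquad (v\in V).
\]
We identify $\Theta(C)$ with $V$ by $\theta_0+v\mapsto v$. By (T3) and (C2), the bitangent classes become the seven cosets of $W$ other than $W$ itself, and the lifts of a class are its elements with $q=1$.

\begin{lemma}[{\cite[Section 4]{JL}}]\label{lem:fibers}
We have $W^\perp=W$ and
\begin{equation}\label{eq:q}
q(v+w)=q(v)+\langle v,w\rangle\qquad\text{for all } v\in V,\ w\in W.
\end{equation}
Every bitangent class has exactly four lifts over $\KK$.
\end{lemma}

\begin{proof}
For $w\in W$ the class $\tau(\theta_0+w)=\tau(\theta_0)$ is not effective, so $h^0(\theta_0+w)=0$. Hence $q$ is the function of (C1) for $\theta=\theta_0$, and it vanishes on $W$. This gives \eqref{eq:q} and $W\subseteq W^\perp$, with equality by dimension. If $v\notin W=W^\perp$, then $w\mapsto q(v+w)$ is a nonconstant affine function on $W$, so it takes the value $1$ four times.
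\end{proof}

\begin{prop}\label{prop:count}
The four lifts of a bitangent class are either all real or all non-real. They are real for exactly $1$, $2$, $4$ or $7$ classes.
\end{prop}

\begin{proof}
Put $c=\sigma\theta_0-\theta_0$, and let $N\colon V\to V$ be the linear map $Nv=\sigma v+v$. Since $\tau\circ\sigma=\tau$, we have $c\in W$ and $\im N\subseteq W$. In particular $N$ has rank $r\le3$. From
\[
\sigma(\theta_0+v)=\theta_0+v+(Nv+c)
\]
we see that the fixed points of $\sigma$ on $\Theta(C)$ are the solutions of the linear system
\begin{equation}\label{eq:system}
Nv=c.
\end{equation}
As $\sigma$ preserves $h^0$, we also see that $q(v+(Nv+c))=q(v)$. By \eqref{eq:q}, this means
\begin{equation}\label{eq:key}
\langle v,Nv\rangle=\langle v,c\rangle\qquad\text{for all }v\in V.
\end{equation}
The right side is linear in $v$, so the bilinear form $B(u,v)=\langle u,Nv\rangle$, which has rank $r$, is symmetric. Therefore
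\[
\ker N=(\im N)^\perp\supseteq W^\perp=W.
\]
Moreover, \eqref{eq:key} shows that $c\in(\ker N)^\perp=\im N$. Thus \eqref{eq:system} is solvable, and its solution set is a union of $2^{3-r}$ cosets of $W$. This proves the first claim. It remains to count those of these cosets that differ from $W$.

If $c\ne0$, then $W$ is not among them and $r\ge1$. The count is $4$, $2$ or $1$.

If $c=0$, then $W$ is among them. By \eqref{eq:key} the form $B$ is alternating, so its rank $r$ is $0$ or $2$. The count is $2^3-1=7$ or $2^1-1=1$.
\end{proof}

\section{Tangency points of real bitangents}\label{sec:total}
\noindent
We now show that all real bitangents are totally real when $\Gamma$ is generic. This fails without genericity.

\begin{example}
Let $t\in\KK_\RR^*$ have positive valuation, and let
\[
f=(x+y+z)\Bigl(xyz+t^2\sum x^2y+t^5\sum x^3\Bigr)+t\,(xy+yz+zx)^2,
\]
where each sum runs over the distinct monomials obtained by permuting the variables. The coefficient of $x^iy^jz^m$ has valuation $\frac12(i^2+j^2+m^2-6)\val t$, so $\Gamma$ is a smooth honeycomb curve. By symmetry, the three edges at its central vertex have equal lengths. The real line $x+y+z=0$ is tangent to $C$ at the two non-real points $(1:\omega:\omega^2)$ with $\omega^2+\omega+1=0$.
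\end{example}

Suppose that $L$ is a real bitangent with real equation $\ell$ and with tangency points $p\neq\sigma p$. We first normalize the coordinates. All boundary lattice points of $4\Delta_2$ are vertices of $\cT$, so the restriction of $f$ to a coordinate line has four roots of distinct valuations. These roots are fixed by $\sigma$. Hence $p=(x_0,y_0)$ lies in the torus. After rescaling $x$ and $y$ by real factors, which only translates $\Gamma$, we have
\[
x_0\,\sigma(x_0)=y_0\,\sigma(y_0)=1.
\]
In particular, $\Trop(p)=\Trop(\sigma p)$ is the origin. Permuting $x,y,z$ preserves this normalization, as well as the condition in Definition~\ref{def:generic}.

Scale $f$ and $\ell$ by real constants so that the least valuation of a coefficient is zero in each, and let $\bar f$ and $\bar\ell$ be their reductions over $k$. The support of $\bar f$ is the vertex set of an edge or a triangle of $\cT$. The form $\bar\ell$ has at least two terms, because it vanishes at the reduction $\bar p$ of $p$, which lies in the torus.

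\begin{lemma}\label{lem:divides}
The polynomial $\bar f$ is the product of $\bar\ell$ and a single term.
\end{lemma}

\begin{proof}
Neither a primitive segment nor a unimodular triangle is a Minkowski sum of two lattice polytopes of positive dimension. So it suffices to show that $\bar\ell$ divides $\bar f$. Suppose it does not. Then $\bar f$ cuts out the divisor $2\bar p+2\overline{\sigma p}$ on the line $\bar\ell=0$. This divisor misses the coordinate lines, so none of $x,y,z$ divides the quartic form $\bar f$. Hence the support of $\bar f$ meets all three sides of $4\Delta_2$. Let $S$ be a triangle of $\cT$ containing this support.

If no vertex of $S$ is a corner of $4\Delta_2$, its vertices have homogeneous exponents $(0,i,i')$, $(j',0,j)$, $(m,m',0)$, where $i+i'=j+j'=m+m'=4$ and all six numbers are positive. Since $ii',jj',mm'\ge3$, their determinant is $ijm+i'j'm'\ge2\sqrt{27}$. But a unimodular triangle has determinant $\pm4$.

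After permuting coordinates, we may therefore assume that $p_{00}$ is a vertex of $S$. A primitive edge joins it to a vertex on the opposite side, which by symmetry we take to be $p_{31}$. The third vertex $p_{ij}$ satisfies $i-3j=\pm1$, so it is $p_{10}$ or $p_{21}$. Up to a scalar,
\[
\bar f=1+\alpha x+\beta x^2y+\gamma x^3y\qquad\text{with }\alpha\beta=0.
\]
This quartic vanishes at $(0:1:0)$, so $\bar\ell$ does not, and the line $\bar\ell=0$ has an equation $y=a+bx$. Then $\bar f(x,a+bx)=(1+sx+x^2)^2$, where $s\in k$ is the residue of $-x_0-\sigma x_0$. Comparing coefficients gives
\[
\alpha=2s,\qquad \beta a=s^2+2,\qquad \beta b+\gamma a=2s,\qquad \gamma b=1.
\]
Since $k$ is formally real, the second equation shows $\beta\ne0$. Hence $\alpha=s=0$, and $(\beta b)^2=-(\beta b)(\gamma a)=-(\beta a)(\gamma b)=-2$. This is impossible in $k$.
\end{proof}

\begin{prop}\label{prop:total}
If $C$ has a real bitangent that is not totally real, then $\Gamma$ is not generic.
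\end{prop}

\begin{proof}
We keep the notation above. After permuting the coordinates and rescaling $y$, $\ell$ and $f$ by real units, Lemma~\ref{lem:divides} lets us write
\[
\ell=y-1-bx,\qquad d=\val b\in[0,\infty],\qquad \bar f=x^iy^j\,\bar\ell.
\]
The tropical line $\Lambda=\Trop(L)$ has its vertex at $P=(d,0)$, or is the horizontal axis if $d=\infty$. It coincides with $\Gamma$ near the origin. So $\Gamma$ has a horizontal edge $E$, dual to $\overline{p_{ij}p_{i,j+1}}$, that contains the origin and the points immediately to its left.

\smallskip\noindent
\emph{Step 1: the function $F$ along $\Lambda$.} For some $\kappa\in\KK^*$ we have
\begin{equation}\label{eq:square}
f(x,1+bx)=\kappa\,(x-x_0)^2(x-\sigma x_0)^2.
\end{equation}
Let $(x,y)\in L$ tropicalize to a point $(X,Y)\notin\Gamma$. A single term of $f$ dominates there, so $-\val f(x,y)=F(X,Y)$. Also $-\val(x-x_0)=\max(X,0)$. Indeed, otherwise $x-x_0$ and $y-y_0=b(x-x_0)$ would have positive valuation, and $(X,Y)$ would be the origin, which lies on $\Gamma$. The same holds for $\sigma x_0$. With $\mu=-\val\kappa$, we conclude by continuity that
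\begin{equation}\label{eq:F}
F(X,Y)=\mu+4\max(X,0)\qquad\text{on the closure of }\Lambda\setminus\Gamma.
\end{equation}
We will apply this where a ray of $\Lambda$ runs along an edge of $\Gamma$ and continues past its endpoint. There the ray enters the region of $\RR^2\setminus\Gamma$ that belongs to the third vertex of the dual triangle. By unimodularity, this vertex has lattice distance one from the dual edge.

\smallskip\noindent
\emph{Step 2: $P$ is a vertex of $\Gamma$ with edge directions $-e_1$, $-e_2$, $e_1+e_2$.} If $i\ge1$, then $E$ has a left endpoint, and just beyond it $F$ has slope $i-1$ in $X$. By \eqref{eq:F} this slope is $0$. Hence $i\le1$.

The right endpoint $Q$ of $E$ is dual to a triangle with third vertex $p_{i+1,n}$ for some $n$. If $\Lambda$ continued horizontally past $Q$, then $F$ would have slope $i+1\le2$ there, whereas \eqref{eq:F} requires slope $4$. So $d$ is finite and $P\in E$.

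If $d=0$, the claim holds because $\Gamma$ and $\Lambda$ coincide near the origin. Let $d>0$. Since $P\in E$, the polynomial $b^if(u/b,y)$ has coefficients of nonnegative valuation and reduces to
\[
u^iy^j(y-1)+\delta\,u^{i+1}y^n,
\]
where $\delta\ne0$ if and only if $P=Q$. Substitute $y=1+u$. Since $bx_0$ and $b\,\sigma x_0$ reduce to zero, \eqref{eq:square} shows that $u^{i+1}\bigl((1+u)^j+\delta(1+u)^n\bigr)$ is a scalar multiple of $u^4$, possibly zero. As $i\le1$, the second factor is divisible by $u^2$. Thus $1+\delta=0$ and $j+\delta n=0$. So $P=Q$ and $n=j$, which means that $P$ is dual to the triangle $p_{ij}\,p_{i+1,j}\,p_{i,j+1}$. This proves the claim.

\smallskip\noindent
\emph{Step 3: the three edges at $P$.} If $j\ge1$, the vertical edge is bounded, and just beyond it $F$ has slope $j-1$ in $Y$. By \eqref{eq:F} this slope is $0$, so $j\le1$. If $i+j\le2$, the diagonal edge is bounded, and just beyond it $F$ has slope $i+j+2$ in the direction $e_1+e_2$. By \eqref{eq:F} this slope is $4$, so $i+j\ge2$ in any case. Hence $i=j=1$, and all three edges are bounded.

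Let $\lambda_1,\lambda_2,\lambda_3$ be the lattice lengths of the horizontal, vertical and diagonal edge. Moving away from $P$ along them, $F$ has slopes $-1$, $-1$ and $3$. Evaluating \eqref{eq:F} at their far endpoints gives
\[
F(P)-\lambda_1=\mu,\qquad F(P)-\lambda_2=\mu+4d,\qquad F(P)+3\lambda_3=\mu+4(d+\lambda_3).
\]
Therefore $\lambda_2=\lambda_3=\lambda_1-4d\le\lambda_1$, and the shortest edge at $P$ is not unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:count}, exactly $1$, $2$, $4$ or $7$ bitangent classes of $\Gamma$ have a real lift, and each of these has exactly four. Every bitangent of $C$ lifts exactly one class, so $C$ has $4$, $8$, $16$ or $28$ real bitangents. Since $\Gamma$ is generic, all of them are totally real by Proposition~\ref{prop:total}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris. \emph{Geometry of algebraic curves, Vol.~I}. Springer, 1985.

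\bibitem{Ati} M.~Atiyah. Riemann surfaces and spin structures. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 4 (1971), 47--62.

\bibitem{Bak} M.~Baker. Specialization of linear systems from curves to graphs. \emph{Algebra Number Theory} 2 (2008), 613--653.

\bibitem{BLMPR} M.~Baker, Y.~Len, R.~Morrison, N.~Pflueger and Q.~Ren. Bitangents of tropical plane quartic curves. \emph{Math. Z.} 282 (2016), 1017--1031.

\bibitem{BPR} M.~Baker, S.~Payne and J.~Rabinoff. Nonarchimedean geometry, tropicalization, and metrics on curves. \emph{Algebr. Geom.} 3 (2016), 63--105.

\bibitem{CJ} M.~Chan and P.~Jiradilok. Theta characteristics of tropical $K_4$-curves. In \emph{Combinatorial algebraic geometry}, Springer, 2017. arXiv:1503.05776.

\bibitem{CM} M.~A.~Cueto and H.~Markwig. Combinatorics and real lifts of bitangents to tropical quartic curves. \emph{Discrete Comput. Geom.} 69 (2023), 597--658.

\bibitem{GP} A.~Geiger and M.~Panizzut. A tropical count of real bitangents to plane quartic curves. \emph{Electron. J. Combin.} 30(2) (2023), P2.55. arXiv:2112.04433.

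\bibitem{GH} B.~Gross and J.~Harris. Real algebraic curves. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 14 (1981), 157--182.

\bibitem{JL} D.~Jensen and Y.~Len. Tropicalization of theta characteristics, double covers, and Prym varieties. \emph{Selecta Math.} 24 (2018), 1391--1410. arXiv:1606.02282.

\bibitem{Kum} M.~Kummer. Totally real theta characteristics. \emph{Ann. Mat. Pura Appl.} 198 (2019), 2141--2150.

\bibitem{LM} Y.~Len and H.~Markwig. Lifting tropical bitangents. \emph{J. Symbolic Comput.} 96 (2020), 122--152. arXiv:1708.04480.

\bibitem{MPSa} H.~Markwig, S.~Payne and K.~Shaw. Bitangents to plane quartics via tropical geometry: rationality, $\mathbb A^1$-enumeration, and real signed count. \emph{Res. Math. Sci.} 10(2) (2023). arXiv:2207.01305.

\bibitem{MPSb} H.~Markwig, S.~Payne and K.~Shaw. Avoidance loci and tropicalizations of real bitangents to plane quartics. \emph{Proc. Roy. Soc. Edinburgh Sect. A} (2023), doi:10.1017/prm.2023.67. arXiv:2303.07837.

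\bibitem{Mor} R.~Morrison. Tropical images of intersection points. \emph{Collect. Math.} 66 (2015), 273--283.

\bibitem{Mum} D.~Mumford. Theta characteristics of an algebraic curve. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} 4 (1971), 181--192.

\bibitem{Plu} J.~Pl\"ucker. \emph{Theorie der algebraischen Curven}. Adolph Marcus, Bonn, 1839.

\bibitem{Zeu} H.~G.~Zeuthen. Sur les diff\'erentes formes des courbes planes du quatri\`eme ordre. \emph{Math. Ann.} 7 (1874), 410--432.

\bibitem{Zha} I.~Zharkov. Tropical theta characteristics. In \emph{Mirror symmetry and tropical geometry}, Contemp. Math. 527, Amer. Math. Soc., 2010, 165--168.

\end{thebibliography}
\end{document}
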